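\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{On the Maximum Number of Factorizations of Polynomials\\
over Finite Fields: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berman and Roth estimated the largest number of divisors of a degree-$m$
polynomial over $\mathrm{GF}(q)$ and the largest number of factorizations of a
polynomial into two factors of degree at most~$n$, and they described the
polynomials that attain these maxima. A short elementary proof of these
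results is given, in which the two problems are treated together. Knuth's
balancing argument shows that, for $m=2n$, the two maxima agree up to a factor
that is polynomial in~$n$. Combined with Ramanujan's multiplier method, this
crude comparison replaces the local estimates on the distribution of divisor
degrees on which the original proof rests.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\F$ be the field with $q$ elements, and let $\calP_n$ consist of the monic
polynomials in $\F[x]$ of degree at most~$n$. For a monic polynomial~$s$, write
$\tau(s)$ for the number of its monic divisors and $\tau_n(s)$ for the number
of its \emph{$(n,n)$-factorizations}, that is, of pairs $(u,v)\in\calP_n^2$ with
$uv=s$. Set
\[
\Upsilon_m=\max_{s\in\calP_m}\tau(s)
\qquad\text{and}\qquad
\Upsilon_{n,n}=\max_{s\in\calP_{2n}}\tau_n(s).
\]
A polynomial that attains the first maximum is called \emph{maximal} (its
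degree is necessarily~$m$), and one that attains the second is called
\emph{$n$-maximal}. Questions on shortened cyclic codes and on list decoding in
the rank metric led Berman and Roth~\cite{BR} to the following two problems.

\begin{problem}[Ordinary factorization]
\label{prob:1}
Estimate $\Upsilon_m$ and describe the maximal polynomials.
\end{problem}

\begin{problem}[$(n,n)$-factorization]
\label{prob:2}
Estimate $\Upsilon_{n,n}$ and describe the $n$-maximal polynomials.
\end{problem}

Their main result is that
\begin{equation}
\label{eq:growth}
\Upsilon_m=2^{(m/\log_q m)(1\pm o(1))}
\qquad\text{and}\qquad
\Upsilon_{n,n}=2^{(2n/\log_q n)(1\pm o(1))},
\end{equation}
together with a formula for the multiplicities of the irreducible factors of
every maximal and every $n$-maximal polynomial. We reprove both parts, with
their error terms. The average-case results of~\cite{BR} are independent of
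these and are not discussed here.

Problem~\ref{prob:1} is the polynomial analogue of the study of highly
composite numbers~\cite{AE,Nicolas,Ramanujan}. Ramanujan's method of superior
highly composite numbers was carried over to $\F[x]$ by Afshar~\cite{Afshar},
who determined $\Upsilon_m$ to within a factor of $4/3$. For
Problem~\ref{prob:2} we know of no treatment other than~\cite{BR}, and this is
where most of the work lies, because $\tau_n$ has no product formula. Berman
and Roth exchange batches of irreducible factors, in the manner of Alaoglu and
Erd\H{o}s~\cite{AE}, and track $\tau_n$ to within a factor of $1+o(1)$. For this
they prove that the number of divisors of degree~$k$ is almost constant as $k$
varies near the middle degree. That proof takes six lemmas and uses an
enumeration of types, Hoeffding's inequality, and Stirling's
formula~\cite[\S5.4]{BR}.

Our observation is that accuracy to within a factor of $n^{\O(1)}$ is enough.
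Such accuracy is supplied in a few lines by the argument that Knuth~\cite{Knuth}
used to balance binary words. (A related switching step is applied to types
in~\cite[\S5.4]{BR}.) It shows that, for an $n$-maximal~$s$, the value
$\log\tau(s)$ is within $\O(\log n)$ of Ramanujan's upper bound. This shortfall
contains one nonnegative term for each irreducible polynomial; it is
essentially the \emph{benefit} of Nicolas~\cite{Nicolas}. There are about
$q^d/d$ irreducible polynomials of degree~$d$, so unless $d$ is very small, one
of them has a negligible term and hence the predicted multiplicity. Since
multiplicities are monotone in the degree, one such polynomial in each degree
controls all the others. No batch exchanges and no estimates on the
distribution of divisor degrees are needed.

The only result that we quote is the standard identity~(\ref{eq:gauss}) below.
We write $[a:b]$ for the set of integers from $a$ to~$b$. All constants in
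$\O(\cdot)$ terms are absolute.

\section{Summary of results}
\label{sec:results}

We call $s$ \emph{extremal} if it is maximal (in Problem~\ref{prob:1}) or
$n$-maximal (in Problem~\ref{prob:2}). In the latter case we put $m=2n$, and in
both cases
\[
L=\log_q m .
\]
Let $p_1,p_2,\ldots$ be the monic irreducible polynomials over~$\F$, listed by
non-decreasing degree $d_i=\deg p_i$, and let $r_i$ be the multiplicity of $p_i$
in~$s$. In Problem~\ref{prob:2} we also admit the index $i=0$, with $d_0=1$ and
$r_0=2n-\deg s$. Finally, let $\rho=\max\{r_i : d_i=1\}$. The statements below
carry the same numbers as in~\cite{BR}, and they include the $n$-maximal
versions given there (in particular, \cite[Proposition~8]{BR}).

\medskip
\emph{Basic structure of extremal polynomials.}
The first three statements hold for all $m$ and~$n$. They are proved in
Section~\ref{sec:basic}.

\begin{proposition}
\label{prop:monotone}
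If $s$ is extremal and $d_i>d_j$, then $r_i\le r_j$.
\end{proposition}

After reordering polynomials of equal degree, we may therefore assume that the
irreducible factors of an extremal $s$ are $p_1,\ldots,p_t$.

\begin{proposition}
\label{prop:reciprocal}
If $s$ is extremal, then $r_id_i\le\rho<(r_i+2)d_i$ for every~$i$. In other
words, $r_i$ is $\floor{\rho/d_i}$ or $\floor{\rho/d_i}-1$.
\end{proposition}

\begin{proposition}
\label{prop:dt}
If $s$ is extremal, then $\log_q(m/8)<d_t\le d_{t+1}\le\floor{L}+1$.
\end{proposition}

\emph{Bounds on $\Upsilon_m$ and $\Upsilon_{n,n}$.}
The next two theorems are proved in Section~\ref{sec:bounds}, without using the
propositions above.

\begin{theorem}
\label{thm:upper}
For $m\ge2$,
\[
\log_2\Upsilon_m\le\frac{m}{\log_q m}
\left(1+\O\left(\frac1{\ln m}\right)\right).
\]
\end{theorem}

\begin{theorem}
\label{thm:lower}
For $n\ge2$,
\[
\log_2\Upsilon_{n,n}\ge\frac{2n}{\log_q n}
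\left(1-\O\left(\frac1{\log_q n}\right)\right).
\]
Moreover, $\Upsilon_{n,n}\ge\Upsilon_{2n}/n^{\O(1)}$.
\end{theorem}

As $\Upsilon_{n,n}\le\Upsilon_{2n}\le\Upsilon_{2n+1}$, these
give~(\ref{eq:growth}). The error term stated in~\cite[Theorem~4]{BR} is
$(\log_qL)/L=(\ln L)/\ln m$, so Theorem~\ref{thm:upper} saves a factor of
$\ln L$.\footnote{In the degenerate range $L<5/4$, the bound of~\cite{BR} can
be checked directly. If $L\le1$ or $q<81$, it follows from
$\log_2\Upsilon_m\le m$. Otherwise, use $\log_2(r+1)\le0.4+0.6r$ for the linear
factors and $\log_2(r+1)\le r$ for the rest. This gives
$\log_2\Upsilon_m\le m(0.6+0.4q^{1-L})\le m(2-L)\le m/L$, where the middle step
holds by convexity on $[1,5/4]$.}

\medskip
\emph{Finer characterization of extremal polynomials.}
The last two statements are proved in Section~\ref{sec:finer}. We assume in
them that $m\ge q$; for smaller~$m$, Propositions~\ref{prop:reciprocal}
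and~\ref{prop:dt} already give $d_t=\rho=1$.

\begin{proposition}
\label{prop:rho}
If $s$ is extremal, then $\rho=L/\ln2\pm\O(1+\log_qL)$.
\end{proposition}

\begin{theorem}
\label{thm:main}
There is an absolute constant $c$ such that, for every extremal $s$ and every
$i$ with $r_i\ge1$,
\[
\floor{L}\log_2\left(1+\frac1{r_i+1}\right)-c
\;<\;d_i\;\le\;
\floor{L}\log_2\left(1+\frac1{r_i}\right)+c .
\]
That is, $r_i=\floor{1/(2^{(d_i+\theta_i)/\floor{L}}-1)}$ for some $\theta_i$ with
$|\theta_i|\le c$. When $L$ exceeds an absolute constant, one may take $c=3$.
\end{theorem}

In~\cite{BR}, Theorem~\ref{thm:main} is stated for
$d_i\ge\Theta(\log_q\log_qm)$. We do not need this restriction.

\section{Bounds on $\Upsilon_m$ and $\Upsilon_{n,n}$}
\label{sec:bounds}

The number $\I(d)$ of monic irreducible polynomials of degree $d$
satisfies~\cite[Corollary~3.21]{LN}
\begin{equation}
\label{eq:gauss}
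\sum_{e\mid d}e\,\I(e)=q^d .
\end{equation}
It follows that
\begin{equation}
\label{eq:counts}
\frac{q^d}{2d}\le\I(d)\le\frac{q^d}{d}
\qquad\text{and}\qquad
1+\sum_{e\le d}\I(e)\le\frac{4q^d}{d+1}.
\end{equation}
Indeed, the proper divisors of $d$ contribute at most
$\sum_{1\le e\le d/2}q^e\le q^d/2$ to~(\ref{eq:gauss}). The last inequality is
checked directly for $d\le2$, and for $d\ge3$ it follows by induction from
$(4q^{d-1}+q^d)/d\le4q^d/(d+1)$.

We now set up Ramanujan's method; in this section all indices $i$ are positive.
For a real $\lambda>0$, let
\[
f_d(r)=\lambda\log_2(r+1)-rd,\qquad
g(r)=\lambda\log_2\left(1+\frac1r\right),\qquad
X=\frac{\lambda}{\ln2},
\]
with $g(0)=\infty$. The function $g$ is decreasing, and for $r\ge1$,
\begin{equation}
\label{eq:g}
f_d(r)-f_d(r-1)=g(r)-d
\qquad\text{and}\qquad
\frac{X}{r+1}<g(r)<\frac Xr .
\end{equation}
Hence $r$ maximizes $f_d$ over the nonnegative integers exactly when
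$g(r+1)\le d\le g(r)$, and then $rd<X$. Denote the maximum by~$F_d$. Since
$f_d(0)=0$ and $f_d(r)\le r(\lambda-d)$, we have $F_d=0$ for $d\ge\lambda$, and
\begin{equation}
\label{eq:Fd}
0\le F_d\le X(\lambda-d)/d\qquad\text{for } d<\lambda .
\end{equation}
Let $F=\sum_iF_{d_i}$. For a monic $s=\prod_ip_i^{r_i}$, call
$\varepsilon_i=F_{d_i}-f_{d_i}(r_i)\ge0$ the \emph{loss} of $s$ at~$p_i$.
From $\tau(s)=\prod_i(r_i+1)$ we get the identity
\begin{equation}
\label{eq:identity}
\lambda\log_2\tau(s)=\deg s+F-\sum_i\varepsilon_i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\lambda=L$. By~(\ref{eq:identity}), it suffices to show that
$F=\O(m/\ln m)$. For $1\le d<L$ write $z=L-d$, so that $q^d=mq^{-z}$ and
$L/d\le1+z$. By (\ref{eq:counts}) and~(\ref{eq:Fd}),
\[
F\le\sum_{d<L}\frac{q^d}{d}\cdot\frac{Lz}{d\ln2}
\le\frac{m}{L\ln2}\sum_{d<L}(1+z)^2\,z\,q^{-z}.
\]
The last sum is $\O(1/\ln q)$, because $zq^{-z/2}\le2/\ln q$ and
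$\sum_{d<L}(1+z)^22^{-z/2}=\O(1)$.
\end{proof}

The first of our lemmas picks $\lambda$ so that the bound given
by~(\ref{eq:identity}) is nearly attained. The polynomial $s^*$ in it is
semi-superior highly composite in the terminology of~\cite{Afshar}.

\begin{lemma}
\label{lem:greedy}
There exist $\lambda\ge1$ and $s^*\in\calP_m$ such that all losses of $s^*$ are
zero, $\deg s^*>m-\lambda$, and
$\floor{L}-2\le\lambda\le\floor{L}+1$.
\end{lemma}

\begin{proof}
For $i,r\ge1$, assign to the $r$th copy of $p_i$ the price $d_i/\log_2(1+1/r)$.
This price is at least $d_i$ and increases to infinity with~$r$. Multiply the
copies together in order of non-decreasing price, and stop just before the
degree would exceed~$m$. Let $s^*$ be the product, let $p$ be the first copy
that was not taken, and let $\lambda$ be its price. Then $1\le\deg p\le\lambda$,
so $\deg s^*>m-\lambda$.

The copies in $s^*$ have price at most~$\lambda$, and all other copies have
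price at least~$\lambda$. This says that $g(r_i+1)\le d_i\le g(r_i)$ for
all~$i$, so all losses of $s^*$ are zero. The same holds for $s^*p$. The latter
is thus a product of powers, each of degree less than~$X$, of distinct
irreducible polynomials of degree at most~$\lambda$. By~(\ref{eq:counts}),
\[
m<\deg(s^*p)<X\cdot\frac{4q^{\floor{\lambda}}}{\floor{\lambda}+1}
<q^{\floor{\lambda}+3},
\]
whence $\lambda\ge\floor{L}-2$. On the other hand, every irreducible polynomial
of degree less than $\lambda$ divides~$s^*$. So $q^{\lceil\lambda\rceil-1}\le m$
by~(\ref{eq:gauss}), and $\lambda\le\floor{L}+1$.
\end{proof}

The second lemma is Knuth's argument~\cite{Knuth}, with powers of irreducible
polynomials in place of bits.

\begin{lemma}
\label{lem:balance}
Let $s\in\calP_{2n}$, and let $R$ be a positive integer with $r_id_i\le R$ for
all $i\ge1$. Then $\tau(s)\le2^R\cdot2n\cdot\Upsilon_{n,n}$.
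\end{lemma}

\begin{proof}
We may assume that $s$ has at least $R$ irreducible factors, counted with
multiplicity, since otherwise $\tau(s)<2^R$. Deleting $R$ of them leaves a
polynomial $a$ with $\tau(a)\ge2^{-R}\tau(s)$ and $\deg a\le2n-R$. Write
$a=a_1\cdots a_k$ as a product of powers of distinct irreducible polynomials;
here $k<2n$. For $j\in[0:k]$, define an involution $\sigma_j$ on the divisors
$u=u_1\cdots u_k$ of~$a$ (where $u_i\mid a_i$) by
\[
\sigma_j(u)=\frac{a_1}{u_1}\cdots\frac{a_j}{u_j}\cdot u_{j+1}\cdots u_k .
\]
As $j$ runs from $0$ to~$k$, the quantity $\deg\sigma_j(u)-\frac12\deg a$ moves
in steps of size at most~$R$, and it ends at the negative of its initial value.
For some $j$ it therefore has absolute value at most $R/2$. Then both
$v=\sigma_j(u)$ and $a/v$ have degree at most $(\deg a+R)/2\le n$. The pair
$(j,v)$ determines~$u$, so $\tau(a)\le(k+1)\tau_n(a)\le2n\Upsilon_{n,n}$.
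\end{proof}

From now on, $\lambda$ and $s^*$ are as in Lemma~\ref{lem:greedy}, and
\[
K=1+X+\log_2m=\O(\ln m).
\]
By~(\ref{eq:identity}) we have $\log_2\tau(s^*)>(m+F)/\lambda-1$. When $m=2n$,
Lemma~\ref{lem:balance} applies to $s^*$ with $R=\floor{X}$. Hence, with
$\Upsilon$ standing for $\Upsilon_m$ or, when $m=2n$, for $\Upsilon_{n,n}$,
\begin{equation}
\label{eq:sandwich}
\frac{m+F}{\lambda}-K\;\le\;\log_2\Upsilon\;\le\;\frac{m+F}{\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The second claim is immediate from~(\ref{eq:sandwich}). So is the first, since
$F\ge0$, $\lambda\le\log_qn+2$, and $K=\O(\ln n)=\O(n/\log_q^2n)$.
\end{proof}

\section{Basic structure of extremal polynomials}
\label{sec:basic}

This section is a condensed form of arguments from~\cite[\S\S3, 5.1, 5.2]{BR}.
The slack variable, the exchanges, the injection $\varphi$, and the deduction of
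Proposition~\ref{prop:dt} all come from there. The case analysis of those
sections is replaced by Lemma~\ref{lem:alldegrees} and the single
identity~(\ref{eq:difference}).

By a \emph{prime} we mean one of the~$p_i$. In Problem~\ref{prob:2} we add a
further prime $p_0=y$ of degree~$1$, where $y$ is a new variable. We represent
$s$ by a product $S$ of primes with $\deg S=m$: in Problem~\ref{prob:1} we take
$S=s$, and in Problem~\ref{prob:2} we take $S=y^{r_0}s$. Let $N(S)$ be the number
of all divisors of $S$ in the first case, and the number of divisors of degree
$n$ in the second. The $(n,n)$-factorizations $(u,v)$ of $s$ correspond to the
degree-$n$ divisors $y^{n-\deg u}u$ of~$S$. Thus, in both problems, $s$ is
extremal exactly when $S$ maximizes $N$ among the products of degree~$m$; we
then call $S$ extremal too. A product is \emph{monotone} if $d_i>d_j$ implies
$r_i\le r_j$.

\begin{lemma}
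\label{lem:alldegrees}
In Problem~\ref{prob:2}, let $a$ be obtained from a monotone product by deleting
all copies of two primes, at least one of which is linear. Then $a$ has a
divisor of every degree in $[0:\deg a]$.
\end{lemma}

\begin{proof}
Build $a$ one prime at a time, in order of non-decreasing degree. If the
partial product $b$ has divisors of all degrees up to its own, then so does
$bp$, provided that $\deg p\le\deg b+1$. This condition is clear for
linear~$p$. If $\deg p=d+1\ge2$, then by monotonicity $b$ contains every prime
of degree at most~$d$, apart from the deleted ones. Using~(\ref{eq:gauss}) and
counting~$y$, we get $\deg b\ge(q^d+1)-(d+1)\ge d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
Suppose that there are extremal products that are not monotone, and let $S$ be
one with the most prime factors, counted with multiplicity. There are primes
$p$ and $p'$ of consecutive degrees $d+1$ and $d$ whose multiplicities satisfy
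$r>r'$. Among the linear primes other than~$p'$, let $\ell$ have the least
multiplicity, say~$e$. Put $w=\ell p'$ and $\tilde S=Sw/p$. For $u\mid S$ define
\[
\varphi(u)=
\begin{cases}
uw/p & \text{if } p\mid u,\\
u\,(p/w)^k & \text{if } p\nmid u, \text{ where $k$ is largest with } w^k\mid u.
\end{cases}
\]
In the first case, $\varphi(u)$ divides $\tilde S$ and is a multiple of~$w$. In
the second, $\varphi(u)$ divides $S/p$ (as $k\le r'<r$) and is not a multiple
of~$w$, and $k$ can be read off as the multiplicity of $p$ in $\varphi(u)$. So
$\varphi$ is a degree-preserving injection into the divisors of~$\tilde S$.
Hence $\tilde S$ is extremal. It has one more prime factor than~$S$, so it is
monotone.

Write $\tilde S=\ell^{e+1}(p')^{r'+1}a$. For $v\mid a$, the divisor
$\ell^{e+1}v$ of $\tilde S$ is neither a multiple of $w$ nor a divisor of~$S$, so
it is not in the image of~$\varphi$. In Problem~\ref{prob:1} this gives the
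contradiction $N(\tilde S)>N(S)$. In Problem~\ref{prob:2} it does so if $v$ can
be chosen of degree $n-e-1$. By Lemma~\ref{lem:alldegrees}, this is possible
provided that
\[
e+1\le n\qquad\text{and}\qquad(r'+1)d\le n .
\]
There are at least two linear primes other than~$p'$, so
$2n\ge2e+\deg p\ge2e+2$, which is the first condition. Next,
$\tilde S/(p')^{r'+1}$ is divisible by $\ell p^{r'}$ and, if $d>1$, by a prime of
degree $d-1$ other than~$\ell$ (as $\tilde S$ is monotone). Its degree
$2n-(r'+1)d$ is thus at least $(r'+1)d$, which is the second condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reciprocal}]
Let $S$ be extremal, and let $\ell$ be a linear prime of multiplicity~$\rho$.
The claim is trivial for~$\ell$. Let $p$ be any other prime, of degree $d$ and
multiplicity $r\ge0$. Write $S=a\ell^\rho p^r$ and $h=\rho+rd$, and put
$S_j=a\ell^{h-jd}p^j$ for $0\le j\le h/d$, so that $S=S_r$. Each divisor of
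$S_j/a$ of degree $k$ contributes the same amount $A_k$ to $N(S_j)$. In
Problem~\ref{prob:1} this amount is $\tau(a)$, and in Problem~\ref{prob:2} it is
the number of divisors of $a$ of degree $n-k$. In both cases
$A_{\floor{h/2}}>0$; in Problem~\ref{prob:2} this follows from
Proposition~\ref{prop:monotone} and Lemma~\ref{lem:alldegrees}, as
$\deg a=2n-h$.

The divisors of $S_j/a$ that do not divide $S_{j-1}/a$ are the multiples
of~$p^j$; there is one of each degree in $[jd:h]$. The divisors of $S_{j-1}/a$
that do not divide $S_j/a$ are the $\ell^{h-jd+\alpha}p^\beta$ with
$\alpha\in[1:d]$ and $\beta\in[0:j-1]$; there is one of each degree in
$[h-jd+1:h]$. Therefore
\begin{equation}
\label{eq:difference}
N(S_j)-N(S_{j-1})=\sum_{k=jd}^{h}A_k-\sum_{k=h-jd+1}^{h}A_k .
\end{equation}

If $(r+2)d\le\rho$, then $N(S_{r+1})-N(S)=\sum_{k=(r+1)d}^{\rho-d}A_k$. The range
of summation is nonempty and symmetric about $h/2$, so it contains
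$\floor{h/2}$, and the sum is positive. This is impossible. Hence $\rho<(r+2)d$.
In particular, in every extremal product the multiplicities of the linear
primes differ by at most~$1$.

If $rd>\rho$, then $d\ge2$ and
$N(S_{r-1})-N(S)=\sum_{k=\rho+1}^{rd-1}A_k\ge0$, so $S_{r-1}$ is extremal. But in
$S_{r-1}$ the prime $\ell$ has multiplicity $\rho+d\ge\rho+2$, while the other
linear primes have multiplicity at most~$\rho$. This contradicts the previous
paragraph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dt}]
All irreducible polynomials of degree less than $d_{t+1}$ divide~$s$, so
$q^{d_{t+1}-1}\le m$ by~(\ref{eq:gauss}). Proposition~\ref{prop:reciprocal} gives
$\rho<2d_{t+1}\le2(d_t+1)$ and $m=\sum_ir_id_i\le(t+1)\rho$. By~(\ref{eq:counts}),
it follows that $m<8q^{d_t}$.
\end{proof}

Since $d_t\le\rho<2d_{t+1}$, we also obtain
\begin{equation}
\label{eq:crude}
L-3<\rho\le2L+1 .
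\end{equation}

\section{Finer characterization of extremal polynomials}
\label{sec:finer}

Fix an extremal~$s$. When $L$ is bounded, Proposition~\ref{prop:rho} and
Theorem~\ref{thm:main} follow from $d_t\le\rho\le2L+1$. So we assume that $L$
exceeds a suitable absolute constant.

In either problem, $\tau(s)\ge\Upsilon$ and $\deg s\le m$. Comparing
(\ref{eq:identity}) with~(\ref{eq:sandwich}), we see that the losses of $s$
satisfy
\begin{equation}
\label{eq:loss}
\sum_{i\ge1}\varepsilon_i\le\lambda K .
\end{equation}
Let $\delta$ be the least positive integer such that $\I(d)\ge\lambda KL$ for all
$d\ge\delta$. Since $\lambda KL=\O(L^3\ln q)$ and
$\I(d)\ge q^d/(2d)\ge q^{d/2}/3$, we have
\[
\delta=\O(1+\log_qL).
\]
By~(\ref{eq:loss}), in each degree $d\ge\delta$ there is an irreducible
polynomial at which the loss is at most $1/L$. Choose one, and denote its
multiplicity in $s$ by~$r(d)$. Changing $r(d)$ by $\pm1$ raises $f_d$ by at most
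$1/L$, so~(\ref{eq:g}) gives
\begin{equation}
\label{eq:typical}
g(r(d)+1)-\frac1L\;\le\;d\;\le\;g(r(d))+\frac1L
\qquad\text{for all } d\ge\delta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
Let $r=r(\delta)$. By Proposition~\ref{prop:reciprocal} we have
$r\delta\le\rho<(r+2)\delta$, and so $r+2\le3L$ by~(\ref{eq:crude}). Multiply the
right inequality in~(\ref{eq:typical}) by~$r$ (when $r>0$) and the left one by
$r+2$. Using~(\ref{eq:g}), we get $r\delta-3\le X\le(r+2)\delta+3$. Hence
\begin{equation}
\label{eq:rho}
|\rho-X|\le2\delta+3 .
\end{equation}
Finally, $X=L/\ln2\pm\O(1)$ by Lemma~\ref{lem:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that
\begin{equation}
\label{eq:claim}
g(r_i+1)-\tfrac32\le d_i\le g(r_i)+\tfrac32 .
\end{equation}
Suppose first that $d_i>\delta$. Proposition~\ref{prop:monotone} gives
$r(d_i+1)\le r_i\le r(d_i-1)$. As $g$ is decreasing, (\ref{eq:typical}) for the
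degrees $d_i+1$ and $d_i-1$ yields
\[
d_i+1\ge g(r_i+1)-\frac1L
\qquad\text{and}\qquad
d_i-1\le g(r_i)+\frac1L ,
\]
which proves~(\ref{eq:claim}).

Suppose now that $d_i\le\delta$. Proposition~\ref{prop:reciprocal} gives
$|(r_i+1)d_i-\rho|\le\delta$ and $r_i+1>\rho/(2\delta)$. By (\ref{eq:rho})
and~(\ref{eq:crude}),
\[
\left|d_i-\frac{X}{r_i+1}\right|\le\frac{3\delta+3}{r_i+1}
=\O\left(\frac{\delta^2}{L}\right),
\]
which is less than $1$ for large~$L$. By~(\ref{eq:g}), the number $X/(r_i+1)$
lies between $g(r_i+1)$ and $g(r_i)$, so (\ref{eq:claim}) holds again.

It remains to replace $\lambda$ by $\floor{L}$ in the definition of~$g$. Since
$r_i\ge1$ and $\floor{L}-2\le\lambda\le\floor{L}+1$, this lowers $g(r_i)$ by at
most~$1$ and raises $g(r_i+1)$ by at most $2\log_2(3/2)<3/2$. The theorem
follows with $c=3$.
\end{proof}

\begin{remark}
A footnote in~\cite{BR} reports unoptimized values for two of the hidden
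constants. The value given for Theorem~\ref{thm:main} is~$3$, as here. For the
coefficient of $\log_qL$ in Proposition~\ref{prop:rho} it is slightly more
than~$3$, whereas (\ref{eq:rho}) gives $6+o(1)$ for fixed~$q$.
\end{remark}

\end{document}
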